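\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{myclaim}{Claim}
\newtheorem{observation}{Observation}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\ik}{\textsc{IK}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\qedd}{\hfill$\blacksquare$\medskip}

\title{Optimal approximations for Incremental Knapsack\\ with submodular profits and several resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Incremental Knapsack, capacities grow over a finite horizon, items may enter the knapsack but never leave it, and the content earns a profit at every time. We determine when this problem can be approximated as well as its one-period counterpart. For one resource and an arbitrary monotone submodular profit function at each time, we obtain the optimal ratio $1-1/e-\eps$; the best previous ratio was $1/4-\eps$. We obtain the same ratio for any fixed number of resources when the profit functions differ only by discount factors. For additive profits with arbitrary dependence on item and time, we give a PTAS for any fixed number of resources. These algorithms are deterministic. In the remaining case, time makes the problem strictly harder: with two resources and time-dependent submodular profits, a $5/8$-approximation needs superpolynomially many value queries.
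\end{abstract}

\section{Introduction}

Maximum Knapsack is understood well beyond its basic form. With any fixed number of resources it has a PTAS \cite{FC}. If the profit is a monotone submodular function, it can be approximated within $1-1/e-\eps$ \cite{KST,Sv}, and the constant $1-1/e$ cannot be improved \cite{Fe,NW}. Much less is known when the knapsack is filled over time. Faenza and Malinovi\'c \cite{FM} gave a PTAS for the simplest model of this kind, with one resource and additive time-invariant profits, and presented it as a step towards a classification of knapsack problems over time. Here we classify the incremental model according to the number of resources, the type of profit, and its dependence on time.

An instance of \emph{$d$-resource Incremental Knapsack} ($d$-\ik) consists of items $[n]$ with weights $w(i)\in\mathbb{Q}^d_{\ge0}$, capacities $b_1\le\dots\le b_T$ in $\mathbb{Q}^d_{\ge0}$, and monotone submodular functions $f_1,\dots,f_T$ on $[n]$ with $f_t(\emptyset)=0$, given by value oracles. The problem is
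\[
\max\ \Phi(S):=\sum_{t\in[T]}f_t(S_t)\quad\text{s.t.}\quad S_1\subseteq\dots\subseteq S_T\subseteq[n],\qquad w(S_t)\le b_t\quad\forall t\in[T].
\]
We call $S$ a \emph{chain} and set $S_0=\emptyset$. Profits are \emph{discounted} if $f_t=\Delta_tf$ for a single function $f$ and numbers $\Delta_t\ge0$. They are \emph{additive} if $f_t(A)=\sum_{i\in A}\pi_{it}$. In the additive case, inserting $i$ at time $t$ earns $p_{it}=\sum_{\tau\ge t}\pi_{i\tau}$ in total. Every nonnegative $p_{it}$ that is non-increasing in $t$ arises in this way. Arbitrary insertion profits reduce to these, since an insertion can always be postponed.

A typical application is a public building programme. Projects draw on several budgets that accumulate at different rates, similar facilities are partial substitutes, and the needs of the population change from year to year.

\medskip
\noindent\textbf{Previous work on \ik.} All results known to us concern one resource. The additive time-invariant problem is strongly NP-hard \cite{BSY} and has a PTAS \cite{FM}. Aouad and Segev \cite{AS} extended the PTAS to additive discounted profits; see also \cite{DPS}. For general additive profits, Faenza, Segev and Zhang \cite{FSZ} gave a $(1/2-\eps)$-approximation and a quasi-polynomial approximation scheme. D'Onofrio, Faenza and Zhang \cite{DFZ} reduced a special class of discounted submodular profits to the additive case, and pointed to general submodular profits as an open problem. Under the name \emph{max-submodular ranking}, $1$-\ik\ was studied by Zhang, Tatti and Gionis \cite{ZTG}, who obtained the ratio $1/4-\eps$. Its discounted case is submodular maximization with a random capacity, for which a smaller constant was obtained in \cite{KSF}. The ratio $1-1/e$ was known for unit weights \cite{ANSS}, where the constraints form a matroid.

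\medskip
\noindent\textbf{Our contributions.} We first show that the optimal one-period guarantee for submodular profits carries over to any number of periods.

\begin{theorem}\label{thm:sub}
For every fixed $d$ and $\eps>0$, there is a deterministic polynomial-time $(1-1/e-\eps)$-approximation for $d$-\ik\ in each of the following cases:
\begin{enumerate}[(a)]
\item $d=1$ and $f_1,\dots,f_T$ are arbitrary monotone submodular functions;
\item profits are discounted.
\end{enumerate}
\end{theorem}

For additive profits, we can allow several resources and arbitrary dependence on time together.

\begin{theorem}\label{thm:add}
For every fixed $d$, additive $d$-\ik\ has a deterministic PTAS.
\end{theorem}

Neither theorem restricts $T$ or the size of the numbers. The exponents of the running times depend on $d$ and $\eps$, and they are large. For $d\ge2$, some dependence of the exponent on $\eps$ in Theorem~\ref{thm:add} is unavoidable unless $\mathrm{FPT}=\mathrm{W}[1]$, already when $T=1$ \cite{KS}.

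One might expect cases (a) and (b) of Theorem~\ref{thm:sub} to have a common generalization. They do not. Note that $5/8<1-1/e$.

\begin{theorem}\label{thm:hard}
Every algorithm for $2$-\ik\ whose expected profit is at least $\frac58\opt$ on all instances makes $2^{\Omega(\sqrt n)}$ value queries in the worst case. This holds even if the second resource is a cardinality bound that does not change over time.
\end{theorem}

The table summarizes the ratios for fixed $d$. The lower end of the last entry is Corollary~\ref{cor:const}. We do not determine the exact value of that entry.

\begin{center}
\begin{tabular}{l|c|c}
 & additive & monotone submodular\\\hline
$d=1$, arbitrary $f_t$ & $1-\eps$ & $1-1/e-\eps$\\
$d\ge2$, discounted & $1-\eps$ & $1-1/e-\eps$\\
$d\ge2$, arbitrary $f_t$ & $1-\eps$ & between $0.387$ and $0.625$
\end{tabular}
\end{center}

The three theorems are proved in Sections~\ref{sec:sub}, \ref{sec:add} and \ref{sec:hard}. Section~\ref{sec:gen} contains further consequences.

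\medskip
\noindent\textbf{Related work on other problems.} Several of our ingredients come from elsewhere. Deleting a few items to create slack is a standard step for unsplittable flow on a path \cite{GMWZ}. To do this at all times at once, we use a colouring theorem of Asinowski et al.\ \cite{Asi}. Gupta, Nagarajan and Ravi \cite{GNR} replaced a knapsack constraint by polynomially many partition matroids, using an enumeration of Chekuri and Khanna \cite{CK}; Lemma~\ref{lem:cover} is a vector version of their reduction. We cut the horizon by shifting \cite{HM}. Other decompositions into weakly dependent subinstances are used for additive profits in \cite{AS,FSZ}. We solve a configuration LP by approximate separation, as is done for generalized assignment in \cite{FGMS}. The lower bound builds on the hidden-set functions of \cite{NW,Vo}. Appendix~\ref{app} states the results that we use without proof.

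\medskip
\noindent\textbf{The basic techniques.} For a single period, one guesses a constant number of items and treats the rest approximately. Over a long horizon, the number of items whose exact weight matters is unbounded. This suggests dynamic programming over time. But the marginal profit of an item depends on the whole set inserted before it, and a dynamic program cannot remember that set.

We show that it may forget all but a constant number of those items. We split the horizon into \emph{episodes} and credit each episode only with the items it remembers or inserts itself. With one resource, the forgotten items soon become so light that the episode can afford to pay for them a second time. With discounted profits, their value soon becomes negligible.

With several resources and time-dependent profits, both arguments fail: an item may become cheap in one resource and remain expensive in another. For additive profits, we handle the slowly growing resources by LP prices and use induction on the number of the others. Theorem~\ref{thm:hard} shows that for submodular profits the obstacle cannot be removed.

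\medskip
\noindent\textbf{An overview of the algorithms.}
\begin{enumerate}[(i)]
\item \emph{Creating slack.} Some near-optimal chain leaves, at every time, free capacity proportional to the weight of all but its few heaviest items (Section~\ref{sec:loose}).
\item \emph{A constant number of periods.} In this case a disjunction of polynomially many partition matroids captures such a chain (Section~\ref{sec:matroid}).
\item \emph{Episodes.} A longest-path computation combines solutions of simpler subinstances. This proves Theorem~\ref{thm:sub} (Section~\ref{sec:episodes}).
\item \emph{Induction on the resources.} For additive profits, the same computation gives an algorithm that exceeds the constant capacities by a constant factor. We use it as a pricing oracle for an LP, and remove the excess by rounding. This proves Theorem~\ref{thm:add} (Section~\ref{sec:add}).
\end{enumerate}

\noindent\textbf{Assumption.} Throughout, $d$ is fixed, $q:=1/\eps$ is a sufficiently large integer, and
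\[
R:=3q,\qquad \eta:=\frac1{6R}.
\]
It suffices to prove guarantees with a loss of $O(d\eps)$. Inequalities between vectors are coordinatewise, and $w_k(A)$ is the weight of a set $A$ in resource $k$.

\section{An optimal approximation for submodular profits}\label{sec:sub}

\subsection{Reducing to loose solutions}\label{sec:loose}

Let $\tp_k(A)$ consist of the $R$ items of $A$ that are heaviest in resource $k$, with ties broken by index. If $|A|\le R$, it is all of $A$. Define
\[
\tp(A):=\bigcup_{k\in[d]}\tp_k(A),\qquad \ell_k(A):=w_k(A\setminus\tp_k(A))=\min_{|H|\le R}w_k(A\setminus H).
\]
The following facts are immediate.

\begin{observation}\label{obs}
\begin{enumerate}[(i)]
\item If $A,A'$ are disjoint, then $\ell(A)+\ell(A')\le\ell(A\cup A')$. In particular, $\ell$ is monotone.
\item $w(A\setminus\tp(A))\le\ell(A)$.
\item If $A\subseteq A'$, then $\tp(A')\cap A\subseteq\tp(A)$.
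\end{enumerate}
\end{observation}

\begin{definition}
A chain $S$ is \emph{loose} if $w(S_t)+\ell(S_t)/R\le b_t$ for all $t\in[T]$.
\end{definition}

\begin{lemma}\label{lem:loose}
Every instance has a loose chain of profit at least $(1-d\eps)\opt$.
\end{lemma}

\begin{proof}
Fix a feasible chain $S$ and a resource $k$. We first colour $S_T$ with $q$ colours so that, for every $t$, any $3q-2$ items that are consecutive in $S_t$ in the order of $w_k$ include all colours. This is \cite[Theorem 3.1]{Asi}, and we recall the short argument.

Add the items to a sorted list one at a time, in order of insertion, each initially uncoloured. We maintain two invariants: every run of consecutive items that misses a colour has length at most $3q-3$, and any two items of the same colour have at least $q-1$ items between them. Suppose an addition creates a run of $3q-2$ items without colour $\chi$. Its $q$ middle items contain each other colour at most once, so one of them is uncoloured. Give it colour $\chi$. This splits the run and preserves the second invariant. Do this for every colour that needs it. After the last addition, colour the remaining items arbitrarily.

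Let $D_\chi$ be a colour class. Split $S_t$, in order of decreasing $w_k$, into groups of $R$ items, the last possibly smaller. Each group but the last contains an item of $D_\chi$, and that item has at least a $1/R$ fraction of the weight of the next group. Hence $w_k(S_t\cap D_\chi)\ge\ell_k(S_t)/R$. So the chain $(S_t\setminus D_\chi)_t$ satisfies the inequalities of looseness in resource $k$, and further deletions preserve them.

By submodularity, $\sum_\chi\big(f_t(S_t)-f_t(S_t\setminus D_\chi)\big)\le f_t(S_t)$. Thus some class can be deleted at a loss of at most $\eps\Phi(S)$. Start from an optimal chain and do this for each resource in turn.
\end{proof}

\subsection{A disjunction of matroids}\label{sec:matroid}

For a matroid $M$ on $[n]$, let $w_k(M)$ be the largest $w_k$-weight of an independent set.

\begin{lemma}\label{lem:cover}
One can compute in polynomial time a family $\M$ of partition matroids on $[n]$ such that every $A\subseteq[n]$ is independent in some $M\in\M$ with $w(M)\le(1+\eta)w(A)$.
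\end{lemma}

\begin{proof}
We build $M$ from polynomially many guesses about $A$. Guess $u$ with $w(A)\le u\le2w(A)$, where each $u_k$ is $0$ or of the form $2^hw_k(i)$ with $0\le h\le\lceil\log_2n\rceil$. Items with $w(i)\not\le u$ form a part of quota $0$. For the other items, let $v_k(i):=w_k(i)/u_k$, with $0/0:=0$. Set $\gamma:=\eta/(4d+4)$. Items with $\|v(i)\|_\infty\le\gamma/n$ form a part of quota $n$.

For each remaining item $i$, let $s$ be the power of two with $s/2<\|v(i)\|_\infty\le s$, and round the coordinates of $v(i)$ up to multiples of $\gamma s$. They remain at most $s$. Items with the same $s$ and the same rounded vector form a part. There are $g=O(\log n)$ such parts.

Suppose part $\theta$ has scale $s_\theta$ and contains $a_\theta$ items of $A$. Then $\sum_\theta a_\theta s_\theta\le2d$. The integers $z_\theta:=\lceil a_\theta s_\theta g/\gamma\rceil$ therefore sum to at most $g(2d/\gamma+1)$, and we can guess them among $2^{O(g)}=n^{O(1)}$ possibilities. Give part $\theta$ the quota $\lfloor\gamma z_\theta/(gs_\theta)\rfloor$, which lies between $a_\theta$ and $a_\theta+\gamma/(gs_\theta)$. Then $A$ is independent, and every independent set $I$ satisfies
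\[
v_k(I)\le\gamma+\Big(v_k(A)+\gamma\sum_\theta a_\theta s_\theta\Big)+\gamma\le v_k(A)+\eta/2.
\]
If $u_k>0$, then $v_k(A)\ge1/2$, so $w_k(I)\le(1+\eta)w_k(A)$. If $u_k=0$, then $w_k(I)=0$.
\end{proof}

\begin{definition}
An instance has \emph{type $(j,c)$} if $[T]$ can be split into at most $c$ intervals, on each of which all but at most $j$ coordinates of $b_t$ are constant.
\end{definition}

\begin{lemma}\label{lem:base}
For fixed $c$, instances of type $(0,c)$ have a deterministic polynomial-time $(1-1/e-\eps)$-approximation, and a PTAS if profits are additive.
\end{lemma}

\begin{proof}
Merge times of equal capacity and add up their profit functions, so that $T\le c$. Enumerate all choices of sets $F_t$ of at most $dR$ items and matroids $M_t\in\M$, for $t\in[T]$, such that
\begin{equation}\label{eq:disj}
\sum_{\tau\le t}\big(w(F_\tau)+w(M_\tau)\big)\le b_t\qquad\forall t\in[T].
\end{equation}
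If each $I_\tau$ is independent in $M_\tau$, the sets $\bigcup_{\tau\le t}(F_\tau\cup I_\tau)$ form a feasible chain. Its profit is a monotone submodular function of the set $\{(i,\tau):i\in I_\tau\}$, which ranges over the independent sets of the direct sum of the $M_\tau$. We maximize it with the algorithm of Buchbinder and Feldman \cite{BF}. For additive profits, each item needs at most one time $\tau$. The problem is then a maximum-weight bipartite $b$-matching between items and parts, which we solve exactly.

It remains to check that the chain $S$ of Lemma~\ref{lem:loose} arises from one of the choices. Let $A_\tau:=S_\tau\setminus S_{\tau-1}$ and $F_\tau:=\tp(A_\tau)$, and let $M_\tau$ be given by Lemma~\ref{lem:cover} for $A_\tau\setminus F_\tau$. By Observation~\ref{obs}, the left side of \eqref{eq:disj} is at most $\sum_{\tau\le t}(w(A_\tau)+\eta\ell(A_\tau))\le w(S_t)+\eta\ell(S_t)\le b_t$.
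\end{proof}

\subsection{Episodes}\label{sec:episodes}

The next lemma cuts the horizon according to the growth of an arbitrary monotone sequence. Let $m:=q\lceil1+\log_{1+\eta}(1/\eta)\rceil$.

\begin{lemma}\label{lem:cut}
Let $x_1\le\dots\le x_T$ be nonnegative vectors indexed by a nonempty set $V$, and let $a_1,\dots,a_T\ge0$. One can split $[T]$ into intervals called \emph{episodes}, split each episode into at most $m$ intervals called \emph{phases}, and call some times \emph{good}, so that:
\begin{enumerate}[(i)]
\item the times that are not good carry at most an $\eps$ fraction of $\sum_ta_t$;
\item every phase $[\tau,\tau']$ has a coordinate $k\in V$ with $x_{\tau',k}\le(1+\eta)x_{\tau,k}$;
\item if $t$ is good, the sum of $x_s$ over the last times $s$ of all episodes that end before $t$ is at most $2\eta x_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $[T]$ greedily into \emph{steps}. The step starting at $\tau$ is the longest interval $[\tau,\tau']$ such that $x_{\tau',k}\le x_{\tau,k}/\eta$ for some $k$. If $\tau'<T$, then $x_\tau\le\eta x_{\tau'+1}$ in all coordinates. Using coordinate $k$, split the step greedily into at most $m/q$ phases satisfying (ii).

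Number the steps. Choose a residue modulo $q$ whose steps carry at most an $\eps$ fraction of $\sum_t a_t$, and call those steps bad. The times in all other steps are good. Start an episode at time $1$ and at the beginning of each bad step, so that an episode has at most $q$ steps. In (iii), the times $s+1$ begin distinct bad steps, all of which precede the step containing $t$. So the sum is at most $(\eta+\eta^2+\cdots)x_t\le2\eta x_t$.
\end{proof}

We record the load at the end of an episode on the grid $\B:=\B_1\times\dots\times\B_d$, where
\[
\B_k:=\{w_k(H)+h\eta\,w_k(i)/T:\ |H|\le R,\ i\in[n],\ h\in\{0,1,\dots,2nT/\eta\}\}.
\]

\begin{myclaim}\label{cl:grid}
Let $S$ be a chain, let $k\in[d]$, and let $0\le\rho_t\le2\eta\ell_k(S_t)$ for $t=0,\dots,T$. There are numbers $0=\zeta_0\le\dots\le\zeta_T$ such that, for all $t$,
\[
\zeta_t\le\eta\ell_k(S_t)\qquad\text{and}\qquad\beta_{t,k}:=w_k(S_t)+\rho_t+\zeta_t\in\B_k.
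\]
\end{myclaim}

\begin{proof}
We ensure $\zeta_t\le t\eta\ell_k(S_t)/T$ by induction. If $\ell_k(S_t)=0$, take $\zeta_t=0$. Otherwise, let $i$ be the heaviest item of $S_t\setminus\tp_k(S_t)$ in resource $k$. The number $w_k(S_t)+\rho_t+\zeta_{t-1}$ exceeds $w_k(\tp_k(S_t))$ by at most $2\ell_k(S_t)\le2nw_k(i)$. Rounding it up to $\B_k$ thus adds at most $\eta w_k(i)/T\le\eta\ell_k(S_t)/T$.
\end{proof}

We now define the \emph{episode graph}. Its nodes are the triples $(s,H,\beta)$ with $0\le s\le T$, $H\subseteq[n]$, $|H|\le dR$ and $\beta\in\B$. Here $H$ is the set of remembered items and $\beta$ bounds the load at time $s$. Let $s<s'$ and $E:=\{s+1,\dots,s'\}$. There is an arc from $(s,H,\beta)$ to $(s',H',\beta')$ for each choice of
\begin{itemize}
\item a chain $(F_t)_{t\in E}$ of at most $(m+1)dR$ \emph{guessed} items with $H'\subseteq H\cup F_{s'}$;
\item a partition of $E$ into at most $m$ phases, with a set of \emph{frozen} resources for each phase.
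\end{itemize}
The \emph{subinstance} of the arc asks for a chain $(A_t)_{t\in E}$. Its profit at time $t$ is $f_t(H\cup F_t\cup A_t)-f_t(H\cup F_t)$. Its constraints, for each $k\in[d]$, are
\begin{align}
\beta_k+w_k(F_{s'})+w_k(A_{s'})&\le\beta'_k,\label{eq:end}\\
\beta_k+w_k(F_{t'})+w_k(A_t)&\le b_{t',k}.\label{eq:mid}
\end{align}
Constraint \eqref{eq:mid} is imposed for all $t,t'\in E$ such that $t'\ge t$, or $t$ and $t'$ lie in a common phase in which $k$ is frozen.

These constraints can be written as $w(A_t)\le\hat b_t$ with $\hat b_t$ non-decreasing. The capacity $\hat b_{t,k}$ is constant on any phase in which $k$ is frozen. It is constant on all of $E$ if $b_{t,k}$ is.

Suppose we have a subroutine for instances of type $(j,m)$. We keep only the arcs whose subinstance has nonnegative capacities and type $(j,m)$. The \emph{length} of such an arc is $\sum_{t\in E}f_t(H\cup F_t\cup A_t)$, where $A$ is the output of the subroutine. The graph is acyclic and has polynomial size. Our algorithm computes a longest path from $(0,\emptyset,0)$ to a node with $s=T$.

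\begin{myclaim}\label{cl:path}
Every such path yields a feasible chain whose profit is at least the length of the path.
\end{myclaim}

\begin{proof}
Follow the path, and on each arc set $S_t:=S_s\cup F_t\cup A_t$ for $t\in E$. By \eqref{eq:end} and induction, $w(S_s)\le\beta$ and $H\subseteq S_s$ at each node. Feasibility follows from \eqref{eq:mid} with $t'=t$. The profit bound follows from monotonicity.
\end{proof}

Next we turn a loose chain into a path. The sets $D_E$ below consist of forgotten items for which episode $E$ pays again.

\begin{lemma}\label{lem:rebuy}
Let $S$ be loose and let $\emptyset\ne V\subseteq[d]$. Apply Lemma~\ref{lem:cut} to $x_t=(\ell_k(S_t))_{k\in V}$ and $a_t=f_t(S_t)$. In each phase, freeze the resource given by (ii). For each episode $E=\{s+1,\dots,s'\}$, choose any $D_E\subseteq S_s\setminus\tp(S_s)$, and put
\[
H:=\tp(S_s),\quad H':=\tp(S_{s'}),\quad F:=(H'\setminus S_s)\cup\bigcup_{\text{phases }[\tau,\tau']\subseteq E}\tp(S_{\tau'}\setminus S_\tau),\quad F_t:=F\cap S_t.
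\]
Let $A_t$ be $S_t\setminus(S_s\cup F)$, together with $D_E$ if $E$ contains a good time that is at most $t$. Then $H'\subseteq H\cup F$. Moreover, for each $k\in V$ there are loads $\beta_{s,k}\in\B_k$, starting from $\beta_{0,k}=0$, with which \eqref{eq:end} and \eqref{eq:mid} hold in all episodes.
\end{lemma}

\begin{proof}
The inclusion is Observation~\ref{obs}(iii). Fix $k\in V$, omit it from the notation, and write $\ell_t:=\ell(S_t)$. Let $\rho_t$ be the sum of $w(D_E)$ over the episodes that contain a good time at most $t$. For an episode starting at $s+1$ we have $w(D_E)\le\ell_s$. So Lemma~\ref{lem:cut}(iii), applied to the last good time up to $t$, gives $\rho_t\le2\eta\ell_t$. Take the loads from Claim~\ref{cl:grid}. For $t,t'\in E$,
\begin{equation}\label{eq:load}
\beta_s+w(F_{t'})+w(A_t)=w\big(S_s\cup F_{t'}\cup(S_t\setminus F)\big)+\rho_t+\zeta_s.
\end{equation}
For $t=t'=s'$, this is $w(S_{s'})+\rho_{s'}+\zeta_s\le\beta_{s'}$, which proves \eqref{eq:end}. For $t'\ge t$, it is at most $w(S_{t'})+3\eta\ell_{t'}\le b_{t'}$.

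Finally, let $t'<t$ lie in a phase $[\tau,\tau']$ in which $k$ is frozen. By Observation~\ref{obs},
\[
w\big(S_t\setminus(S_{t'}\cup F)\big)\le\ell(S_{\tau'}\setminus S_\tau)\le\ell_{\tau'}-\ell_\tau\le\eta\ell_{t'}.
\]
Also $\rho_t\le2\eta\ell_{\tau'}\le4\eta\ell_{t'}$ and $\zeta_s\le\eta\ell_{t'}$. Hence \eqref{eq:load} is at most $w(S_{t'})+6\eta\ell_{t'}\le b_{t'}$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:sub}.} Use the episode graph with the subroutine of Lemma~\ref{lem:base}, whose ratio is $\alpha:=1-1/e-\eps$. Let $S$ be the chain of Lemma~\ref{lem:loose}. We exhibit a path whose subinstances have type $(0,m)$, and feasible solutions $A$ to them, such that $\sum_tf_t(H\cup F_t\cup A_t)\ge(1-2\eps)\Phi(S)$. That path has length at least $\alpha(1-2\eps)\Phi(S)$, and Claim~\ref{cl:path} finishes the proof.

(a) Apply Lemma~\ref{lem:rebuy} with $V=\{1\}$ and $D_E=S_s\setminus\tp(S_s)$. The only resource is frozen in every phase, and $H\cup F_t\cup A_t=S_t$ at every good time.

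(b) Apply Lemma~\ref{lem:cut} to the numbers $x_t=f(S_t)$ and $a_t=\Delta_tx_t$. Take all sets $H$ and $F_t$ empty, freeze every resource in every phase, and take the loads from Claim~\ref{cl:grid} with $\rho=0$. For $t$ in a phase $[\tau,\tau']$ of the episode $\{s+1,\dots,s'\}$, let $A_t:=S_\tau\setminus S_s$. Then $\beta_s+w(A_t)=w(S_\tau)+\zeta_s$. This is at most $\beta_{s'}$, and by looseness it is at most $b_\tau$. So \eqref{eq:end} and \eqref{eq:mid} hold. If $t$ is good, subadditivity and Lemma~\ref{lem:cut} give
\[
f(A_t)\ge f(S_\tau)-f(S_s)\ge(1-3\eta)f(S_t)\ge(1-\eps)f(S_t).
\]
Summing over the good times gives the required bound.\qedd

\section{A PTAS for additive profits}\label{sec:add}

We prove the following statement by induction on $j$.
\begin{quote}
$\mathrm{P}(j)$: for every fixed $c$, additive instances of type $(j,c)$ have a deterministic PTAS.
\end{quote}
Lemma~\ref{lem:base} gives $\mathrm{P}(0)$. Every instance has type $(d,1)$, so $\mathrm{P}(d)$ is Theorem~\ref{thm:add}. In the rest of this section, $j\ge1$ and $\mathrm{P}(j-1)$ holds.

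\subsection{Exceeding the constant capacities}

Let $K:=\lceil\log_{1+\eps}q\rceil+2$.

\begin{lemma}\label{lem:bi}
Suppose we are given an additive instance and a set $V$ of at most $j$ resources, such that all capacities outside $V$ are constant over time. In polynomial time one can find a chain of profit at least $(1-(d+4)\eps)\opt$ that respects the capacities in $V$ and uses at most $K$ times each other capacity.
\end{lemma}

\begin{proof}
If $V=\emptyset$, use Lemma~\ref{lem:base}. Otherwise, round each positive insertion profit $p_{it}$ down to a power of $1+\eps$, and recompute the $\pi_{it}$ as differences. Let $S$ be the chain of Lemma~\ref{lem:loose} for the rounded instance. If $S$ inserts $i$ at time $t$, call the first $K-2$ times $\tau\ge t$ with $\pi_{i\tau}>0$ the \emph{paying times} of $i$; there may be fewer. After each paying time, $p_{i\tau}$ drops by a factor of at least $1+\eps$. So the paying times account for at least $(1-\eps)p_{it}$.

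For a resource $k\notin V$ of capacity $u_k$, raise the capacity to $Ku_k$ and replace $\B_k$ by the multiples of $u_k/T$ in $[0,Ku_k]$. Use the episode graph with a $(1-\eps)$-approximation for type $(j-1,m)$ as the subroutine.

To find a long path, apply Lemma~\ref{lem:rebuy}, letting $D_E$ consist of the items of $S_s\setminus\tp(S_s)$ that have a paying time in $E$. This settles the constraints for $k\in V$. Each item lies in at most $K-2$ of the sets $D_E$. Hence, for $k\notin V$, the quantities $w_k(F_{s'})+w_k(A_{s'})$ sum to at most $(K-1)u_k$ over all episodes. Round each up to a multiple of $u_k/T$ and take the partial sums as loads. These are at most $Ku_k$, so \eqref{eq:end} and \eqref{eq:mid} hold for $k\notin V$ too.

Within a phase, only the unfrozen resources of $V$ can have varying capacity, so the subinstances have type $(j-1,m)$. If $t$ is good and is a paying time of $i$, then $i\in H\cup F_t\cup A_t$. The path therefore has length at least $(1-\eps)(1-2\eps)\Phi(S)$. Together with the losses from rounding and from Lemma~\ref{lem:loose}, this gives the claim.
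\end{proof}

\subsection{A disjunctive relaxation}

Fix an additive instance of type $(j,c)$. Replace each time by $n$ copies with the same capacity, of which only the last earns profit. This changes neither the type nor the optimum. By Lemma~\ref{lem:loose}, there is now a loose chain $S$ with $\Phi(S)\ge(1-d\eps)\opt$ that inserts at most one item at each time.

Let $\sigma_k(t):=\ell_k(S_{t'})$, where $t'$ is the last time with $b_{t',k}=b_{t,k}$. Then $\sigma$ is non-decreasing, and
\begin{equation}\label{eq:sigma}
\ell(S_t)\le\sigma(t),\qquad w(S_t)+\sigma(t)/R\le b_t.
\end{equation}
Set $\delta:=\eps/(100dR^2K^2)$. We cut the horizon into a constant number of segments, such that in each segment every resource falls into one of two cases. Either its slack is far larger than it was at the start of the segment, or each segment so far has added little to $\ell_k$ compared with that slack. The factor $K$ of Lemma~\ref{lem:bi} will be harmless in both cases.

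\begin{lemma}\label{lem:seg}
There is a partition of $[T]$ into intervals called \emph{segments}, whose number is bounded in terms of $c,d,\eps$, together with a set $V_X$ of at most $j$ resources for each segment $X$, and a set $G\subseteq[T]$, such that $\sum_{t\in G}f_t(S_t)\ge(1-\eps)\Phi(S)$ and, for every segment $X=[x,x']$:
\begin{enumerate}[(i)]
\item $X\cap G$ is a final subinterval of $X$, possibly empty;
\item if $k\in V_X$ and $t\in X\cap G$, then $\sigma_k(x)\le\delta\sigma_k(t)$;
\item if $k\notin V_X$, every segment $[y,y']$ with $y\le x$ satisfies $\ell_k(S_{y'})-\ell_k(S_y)\le\delta\sigma_k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ consist of the first times of the intervals in the definition of type $(j,c)$. Obtain $P_{r+1}$ from $P_r$ as follows: for all $s\in P_r$, $k\in[d]$ and $h\in\{0,\dots,\delta^{-2}\}$, add the first time $t$ with $\ell_k(S_t)>h\delta\sigma_k(s)$, if there is one.

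Say that $k$ is \emph{$r$-covered} at $t$ if $\sigma_k(t)\le\sigma_k(s)/\delta$ for some $s\in P_r$ with $s\le t$. Say that $t$ is \emph{$r$-critical} if some resource is $(r+1)$-covered but not $r$-covered at $t$. Coverage is monotone in $r$, so each time is $r$-critical for at most $d$ values of $r$. Hence there is $r<dq$ such that the $r$-critical times contribute at most $\eps\Phi(S)$ to the profit of $S$.

Let the segments start at the times in $P_{r+1}$. Let $V_X$ consist of the resources that are $r$-covered at no time of $X$. The segment $X$ lies in one of the original intervals, and a resource whose capacity is constant on that interval is $0$-covered throughout it. So $|V_X|\le j$.

Define $X\cap G$ as the set of $t\in X$ with $\sigma_k(x)\le\delta\sigma_k(t)$ for all $k\in V_X$. This gives (i) and (ii). If $t\in X$ is not $r$-critical, no $k\in V_X$ is $(r+1)$-covered at $t$. Since $x\in P_{r+1}$, it follows that $t\in G$. This gives the profit bound.

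For (iii), let $k$ be $r$-covered at $t\in X$ through $s\in P_r$. As $s$ starts a segment, $s\le x$. We have $\ell_k(S_y)\le\sigma_k(t)\le\sigma_k(s)/\delta$. So there is a least integer $h\ge0$ with $\ell_k(S_y)\le h\delta\sigma_k(s)$, and $h\le\delta^{-2}$. The first time at which this threshold is exceeded, if any, comes after $y$ and starts a segment. Hence $\ell_k(S_{y'})\le h\delta\sigma_k(s)\le\ell_k(S_y)+\delta\sigma_k(x)$.
\end{proof}

We order the segments by time and always write $X=[x,x']$. Let $F$ be the union, over all segments, of $S_x\setminus S_{x-1}$ and $\tp(S_{x'}\setminus S_x)$. It has constant size. Put
\[
F_t:=F\cap S_t,\qquad b'_t:=b_t-w(F_t),\qquad A_X:=S_{x'}\setminus(S_x\cup F).
\]
By Observation~\ref{obs} and \eqref{eq:sigma}, for every $t\in X$,
\begin{equation}\label{eq:res}
w(A_X)\le\ell(S_{x'})-\ell(S_x),\qquad \sum_{Y<X}w(A_Y)+w(A_X\cap S_t)+\frac{\sigma(t)}R\le b'_t.
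\end{equation}
Choose $u_X$ with $w(A_X)\le u_X\le(1+\delta)w(A_X)$. Each coordinate can be taken of the form $h\delta w_k(i)$, with $i\in[n]$ and an integer $0\le h\le n/\delta$. Let $U_X:=\sum_{Y<X}u_Y$. By \eqref{eq:res}, $U_X\le2\ell(S_x)\le2\sigma(x)$.

The algorithm guesses the segments, the sets $V_X$ and $G$, the chain $(F_t)$ and the vectors $u_X$. There are polynomially many guesses. It runs the procedure below for each of them, skips any subproblem with a negative capacity, and keeps the best feasible output. From now on we analyse the correct guess.

\begin{definition}
A \emph{schedule} for $X$ is a chain $Q=(Q_t)_{t\in X}$ of items outside $F$ such that $w(Q_{x'})\le Ku_X$ and
\begin{equation}\label{eq:sched}
w_k(Q_t)\le b'_{t,k}-(K+q)U_{X,k}\qquad\forall k\in V_X,\ t\in X\cap G.
\end{equation}
It is \emph{strict} if $w(Q_{x'})\le u_X$. An item $i$ that $Q$ inserts at time $t$ has value $\sum_{\tau\in G,\,\tau\ge t}\pi_{i\tau}$, and $p(Q)$ is the total value of the items of $Q$.
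\end{definition}

We write $i\in Q$ for $i\in Q_{x'}$, and $w(Q)$ for $w(Q_{x'})$. Consider the following LP, which has a variable $\lambda_{X,Q}\ge0$ for each segment $X$ and each schedule $Q$ for $X$:
\begin{equation}\label{eq:lp}
\begin{array}{lll}
\max&\sum_{X,Q}p(Q)\lambda_{X,Q}\\[2pt]
\text{s.t.}&\sum_Q\lambda_{X,Q}\le1&\forall X\\[2pt]
&\sum_Qw(Q)\lambda_{X,Q}\le u_X&\forall X\\[2pt]
&\sum_X\sum_{Q\ni i}\lambda_{X,Q}\le1&\forall i\notin F.
\end{array}
\end{equation}

\begin{lemma}\label{lem:lp}
Let $\Phi^*:=\sum_{t\in G}f_t(S_t\setminus F)$. In polynomial time one can find a feasible solution of \eqref{eq:lp} with polynomial support and value at least $(1-(d+5)\eps)\Phi^*$.
\end{lemma}

\begin{proof}
For $k\in V_X$ and $t\in X\cap G$, Lemma~\ref{lem:seg}(ii) gives
\[
(K+q)U_{X,k}\le2(K+q)\delta\sigma_k(t)\le\sigma_k(t)/R.
\]
By \eqref{eq:res}, $(A_X\cap S_t)_{t\in X}$ is thus a strict schedule. So the LP restricted to strict schedules has value at least $\Phi^*$.

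The dual of \eqref{eq:lp} minimizes $\sum_X(z_X+\mu_X\cdot u_X)+\sum_iy_i$ over $z,\mu,y\ge0$, subject to
\[
z_X\ge p(Q)-\sum_{i\in Q}\big(y_i+\mu_X\cdot w(i)\big)\qquad\forall X,Q.
\]
Fix $X$, $\mu$ and $y$. Maximizing the right side over strict schedules is an additive instance on the times $X$. Its insertion profits are the positive parts of value minus price, which are non-increasing in time. Its capacities outside $V_X$ are the constants $u_{X,k}$. Apply Lemma~\ref{lem:bi} and delete the items whose value is below their price. The result is a schedule whose right side is at least $\alpha:=1-(d+4)\eps$ times the maximum over strict schedules.

For a target $v$, run the ellipsoid method on the dual with the added constraint that the objective is at most $v$, and use these schedules for separation. Suppose it reaches a point at which no violated constraint is found. Dividing $z$ by $\alpha$ then gives a point that satisfies the constraints of all strict schedules, so $\Phi^*\le v/\alpha$. Hence, if $v<\alpha\Phi^*$, the method ends with polynomially many constraints that certify infeasibility. By duality, \eqref{eq:lp} restricted to the corresponding schedules has value greater than $v$, and we solve that LP.

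We may assume $\Phi^*>0$. Then $\Phi^*$ lies between the smallest positive $\pi_{it}$ and $\sum_{i,t}\pi_{it}$. So it suffices to try polynomially many powers of $1+\eps$ as $v$.
\end{proof}

\subsection{Rounding}

Let $\lambda$ be the solution from Lemma~\ref{lem:lp}, and let $\xi_{iX}:=\sum_{Q\ni i}\lambda_{X,Q}$. Sampling one schedule per segment could lose a constant factor, because different segments may select the same item. We avoid this by rounding separately the items that are likely to have been selected before.

Call $i$ \emph{young} at $X$ if $\sum_{Y<X}\xi_{iY}\le\eps$, and \emph{old} at $X$ otherwise. The LP gives $\sum_i\xi_{iY}w(i)\le u_Y$. So the items that are old at $X$ weigh at most $qU_X$ in total. Consider the following experiment, in which all random choices are independent.
\begin{enumerate}
\item For each segment $X$, draw a schedule $Q^X$ with the probabilities $\lambda_{X,Q}$, taking the empty schedule with the remaining probability. Let $J_t$ be the set of items $i$ that are inserted by time $t$ in some $Q^X$ such that $i$ is young at $X$.
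\item Let $\nu_i:=\Pr[i\notin J_T]$. Each item $i$ draws a \emph{label}. For each segment $X$ at which $i$ is old and $\xi_{iX}>0$, the label is $X$ with probability $\xi_{iX}/\nu_i$. With the remaining probability it is void. This is well defined, because $\nu_i\ge1-\sum_{X:\,i\text{ young}}\xi_{iX}\ge\sum_{X:\,i\text{ old}}\xi_{iX}$.
\item Let $C_X$ be the set of items outside $J_T$ whose label is a segment $Y\le X$. For $t\in X$, let $Z_t:=J_t\cup C_X$.
\end{enumerate}

If $i$ is young at $X$, it lies in no earlier schedule with probability at least $1-\eps$, independently of $Q^X$. If $i$ is old at $X$, it enters $Z$ at the first time of $X$ with probability exactly $\xi_{iX}$. In both cases it enters during $X$ with probability at most $\xi_{iX}$. Therefore
\begin{equation}\label{eq:means}
\E\sum_{t\in G}f_t(Z_t)\ge(1-\eps)\sum_{X,Q}p(Q)\lambda_{X,Q},\qquad \E\,w(Z_{x'})\le U_X+u_X.
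\end{equation}

The resources in $V_X$ are respected in every outcome.

\begin{myclaim}\label{cl:fast}
Let $t\in X\cap G$ and $k\in V_X$, and let $C$ be any set of items that are old at $X$. Then $w_k(J_t\cup C)\le b'_{t,k}$.
\end{myclaim}

\begin{proof}
We have $w_k(J_t)\le KU_{X,k}+w_k(Q^X_t)$ and $w_k(C)\le qU_{X,k}$. Now apply \eqref{eq:sched}.
\end{proof}

For the other resources we use concentration. Say that $X$ \emph{succeeds} if
\begin{equation}\label{eq:succ}
w_k(J_{x'})+w_k(C_X)\le\min_{t\in X}b'_{t,k}\qquad\forall k\notin V_X,
\end{equation}
and that it \emph{fails} otherwise.

\begin{myclaim}\label{cl:slow}
Each segment $X$ fails with probability at most $\eps$. Moreover, for every item $i$ and every $t\in X$, we have $\Pr[i\in Z_t\text{ and }X\text{ fails}]\le2\eps\Pr[i\in Z_t]$.
\end{myclaim}

\begin{proof}
Fix $k\notin V_X$, and let $\bar\sigma:=\sigma_k(x)$ and $W:=w_k(Z_{x'})$. By Lemma~\ref{lem:seg}(iii) and \eqref{eq:res},
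\[
u_{Y,k}\le2\delta\bar\sigma\quad\forall Y\le X,\qquad\qquad U_{X,k}+u_{X,k}\le\sum_{Y<X}w_k(A_Y)+3\delta\bar\sigma\le4\bar\sigma.
\]
By \eqref{eq:res} and \eqref{eq:means}, a violation of \eqref{eq:succ} in resource $k$ therefore implies
\begin{equation}\label{eq:dev}
W>\E W+\bar\sigma/R-3\delta\bar\sigma.
\end{equation}

The variable $W$ is a function of the labels and of the schedules $Q^Y$ with $Y\le X$. Changing $Q^Y$ affects only the items of the two schedules involved, so it changes $W$ by at most $2Ku_{Y,k}\le4K\delta\bar\sigma$. Changing a label affects only its own item. An item that can belong to $Z_{x'}$ lies in a schedule for some $Y\le X$, so it weighs at most $2K\delta\bar\sigma$. The Efron--Stein inequality gives
\[
\operatorname{Var}W\le\frac12\sum_{Y\le X}(2Ku_{Y,k})^2+\sum_iw_k(i)^2\Pr[i\in Z_{x'}]\le16K^2\delta\bar\sigma^2+8K\delta\bar\sigma^2\le24K^2\delta\bar\sigma^2.
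\]
By Chebyshev's inequality, $\Pr[W>\E W+\bar\sigma/(2R)]\le96R^2K^2\delta\le\eps/d$. This also holds if $\bar\sigma=0$, since then $W=0$.

Let $\mathcal D$ be the event that such a deviation occurs for some $k\notin V_X$, so that $\Pr[\mathcal D]\le\eps$. We have $3\delta+6K\delta\le1/(2R)$. By \eqref{eq:dev}, if $X$ fails then $\mathcal D$ occurs, and it still occurs after one schedule and one label are redrawn. In particular, the first statement holds.

For the second statement, fix $\tau\le t$. Let $Y$ be the last segment that starts no later than $\tau$ and at which $i$ is young. The event that $i$ enters $Z$ at time $\tau$ is the intersection of two independent events. One, $\mathcal E$, depends only on $Q^Y$ and the label of $i$. The other says that no schedule before $Y$ contains $i$, and has probability at least $1-\eps$. Redraw $Q^Y$ and the label of $i$. The new outcome has the original distribution and is independent of $\mathcal E$. If $X$ failed in the original outcome, $\mathcal D$ occurs in the new one. Hence
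\[
\Pr[i\text{ enters at }\tau\text{ and }X\text{ fails}]\le\Pr[\mathcal E]\Pr[\mathcal D]\le\frac{\eps}{1-\eps}\Pr[i\text{ enters at }\tau].
\]
Sum over $\tau\le t$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:add}.} We complete the proof of $\mathrm{P}(j)$. By Lemmas~\ref{lem:seg} and \ref{lem:lp}, inequality \eqref{eq:means} and Claim~\ref{cl:slow}, the quantity
\begin{equation}\label{eq:final}
\sum_{X\text{ succeeds}}\ \sum_{t\in X\cap G}f_t(F_t\cup J_t\cup C_X)
\end{equation}
has expectation at least $(1-O(d\eps))\opt$. Fix an outcome that attains this bound. The number of segments is constant and $\lambda$ has polynomial support. So the algorithm can guess the schedules $Q^X$ of this outcome, and its set $\Sigma$ of successful segments.

It remains to find the sets $C_X$. Form an instance with one time for each $X\in\Sigma$, on the items outside $F\cup J_T$. At time $X$, item $i$ earns $\sum_{t\in X\cap G}\pi_{it}$ if it is old at $X$, and $0$ otherwise. The constraints are \eqref{eq:succ}. Give each unconstrained resource $k$ the capacity $w_k([n])$, and make the capacities non-decreasing by taking minima over later times. The sets $C_X$ of the fixed outcome are feasible. Lemma~\ref{lem:base} thus finds a chain $(C'_X)$ with at least $1-\eps$ times their profit. Delete from each $C'_X$ the items that are young at $X$. This leaves a chain of the same profit.

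At each time $t\in X\cap G$ with $X\in\Sigma$, output $F_t\cup J_t\cup C'_X$. At every other time, keep the preceding set. These sets are nested. They are feasible by Claim~\ref{cl:fast} and \eqref{eq:succ}, and their profit is at least $1-\eps$ times \eqref{eq:final}.\qedd

\section{A lower bound for two resources}\label{sec:hard}

The instance consists of many blocks of items. The first resource forces an early choice in each block between one large item and the small items. The early profits then favour concentrating the small items in some of the blocks. The final profit reaches the ratio $1-1/e$ only if they are spread evenly. A hidden solution does well on both counts, but value queries cannot find it.

In this section, $\delta:=10^{-5}$. For an integer $r\ge2$ and $x,y\in[0,1]$, let $z:=(x+(r-1)y)/r$ and
\[
\Gamma_r(x,y):=\begin{cases}1-(1-z)^r&\text{if }x\le y+\delta,\\[2pt]
1-\big(1-x+\delta-\tfrac\delta r\big)\big(1-y-\tfrac\delta r\big)^{r-1}&\text{if }x>y+\delta.\end{cases}
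\]

\begin{myclaim}\label{cl:gamma}
$\Gamma_r$ takes values in $[0,1]$, with $\Gamma_r(0,0)=0$ and $\Gamma_r(x,0)\ge x-\delta$. If $g,h$ are monotone submodular set functions with values in $[0,1]$, so is $\Gamma_r(g,h)$.
\end{myclaim}

\begin{proof}
The first statements are immediate. On the line $x=y+\delta$, both formulas have value $1-(1-z)^r$ and gradient $(1-z)^{r-1}(1,r-1)$. So $\Gamma_r$ is continuously differentiable. In each region, both partial derivatives are nonnegative and non-increasing in both variables. By continuity, this holds on the whole square.

Adding an item to a set moves $(g,h)$ by a nonnegative vector. For a larger set, the starting point is larger and the vector is smaller. Integrating the gradient along the move shows that the gain is nonnegative and is no larger for the larger set.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:hard}.} Let $r:=10^5$, let $\kappa\ge r$ be a large integer, and let $T:=2\kappa+1$. There are $2\kappa$ blocks. Block $B$ consists of a large item $c_B$ and a set $L_B$ of $r\kappa$ small items. Thus $n=\Theta(\kappa^2)$.

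\smallskip
\emph{Weights.} Define the first resource block by block. Let $P_B$ be the total weight of the blocks before $B$. Each item of $L_B$ weighs $P_B+1$, the item $c_B$ weighs $r\kappa(P_B+1)$, and the capacity at time $B$ is $P_B+r\kappa(P_B+1)$. At time $B$, all earlier blocks fit together with either $c_B$ or $L_B$, but $c_B$ does not fit together with any item of $L_B$. The capacity at time $T$ is the total weight. All these numbers have polynomially many bits. In the second resource, every item has weight $1$ and the capacity is always $\kappa^2+\kappa$.

\smallskip
\emph{Profits.} Independently and uniformly at random, choose a set $O_B\subseteq L_B$ of size $\kappa$ for each block, and a set $\mathcal O$ of $\kappa$ blocks. Define
\begin{align*}
g_B(A)&:=\Gamma_r\Big(\frac{|A\cap O_B|}{\kappa},\frac{|A\cap(L_B\setminus O_B)|}{(r-1)\kappa}\Big),\\
f_B(A)&:=\frac1{2\kappa}\big(0.6\,g_B(A)+0.195\,|A\cap\{c_B\}|\big)\qquad\text{for }B\in[2\kappa],\\
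f_T(A)&:=\Gamma_2\Big(\frac1\kappa\sum_{B\in\mathcal O}g_B(A),\frac1\kappa\sum_{B\notin\mathcal O}g_B(A)\Big).
\end{align*}
These functions are monotone submodular by Claim~\ref{cl:gamma}. At time $B$, insert $O_B$ if $B\in\mathcal O$, and insert $c_B$ otherwise. This chain is feasible, so
\[
\opt\ge0.3(1-\delta)+0.0975+(1-2\delta)\ge1.39747,\qquad \tfrac58\opt>0.8734.
\]

\emph{What the queries reveal.} Put $u_B(A):=|A\cap L_B|/\kappa$ and $\bar g_B:=1-(1-u_B/r)^r$. Define $\bar f_B$ as $f_B$ with $\bar g_B$ in place of $g_B$, and let $\bar f_T:=1-(1-\frac1{2\kappa}\sum_B\bar g_B)^2$. These functions do not depend on the random choices.

Fix a set $A$. In the definition of $g_B(A)$, the first argument $x$ is the mean of $\kappa$ values in $[0,1]$ drawn without replacement, and its expectation is $z=u_B(A)/r$. The inequality $x>y+\delta$ implies $x>z+\delta/2$. By Hoeffding's inequality, $g_B(A)\ne\bar g_B(A)$ with probability at most $e^{-\kappa\delta^2/2}$. The same argument applies to $\Gamma_2$, the random set $\mathcal O$ and the fixed values $\bar g_B(A)$. Hence, with probability at least $1-Te^{-\kappa\delta^2/2}$, we have $f_t(A)=\bar f_t(A)$ for all $t$.

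Consider an algorithm that makes at most $e^{\kappa\delta^2/4}$ queries. Fix its random bits and run it on the functions $\bar f_t$. Take a union bound over the queried sets and the $T$ output sets. With probability $1-o(1)$, the run on the functions $f_t$ is identical, and its output has the same profit under both families.

\smallskip
\emph{Bounding that profit.} Let $S$ be any feasible chain. Write $u_B:=u_B(S_T)$ and $y_B:=(1-u_B/r)^r$. The average of the $u_B$ is at most $\frac12+\frac1{2\kappa}$. Also $y_B\ge e^{-u_B}(1-u_B^2/r)\ge e^{-u_B}-1/r$. Because of the first resource, $2\kappa\bar f_B(S_B)\le\max\{0.195,\,0.6(1-y_B)\}$. Using $1-y^2\le1.36-1.2y$ for the average $y$ of the $y_B$, we obtain
\[
\sum_t\bar f_t(S_t)\le1.36+\frac{1.8}r+\frac1{2\kappa}\sum_B\max\big\{0.195-1.2e^{-u_B},\ 0.6-1.8e^{-u_B}\big\}.
\]
For $a>0$ we have $ae^{-u}\ge1+\ln a-u$. Since $\ln1.2>0.182$ and $\ln1.8>0.587$, both terms in the maximum are at most $u_B-0.987$. Therefore
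\[
\sum_t\bar f_t(S_t)\le0.873+\frac{1.8}r+\frac1{2\kappa}<0.8731.
\]
No chain has profit above $2$, so the expected profit of the algorithm on the random instance is at most $0.8731+o(1)$. For large $\kappa$, it is below $\frac58\opt$ on some instance in the support.\qedd

\section{Generalizations}\label{sec:gen}

In the case covered by Theorem~\ref{thm:hard}, the best ratio is still bounded below by a constant that does not depend on $d$. The proof treats large and small items separately, as in \cite{FSZ,ZTG}.

\begin{corollary}\label{cor:const}
For every fixed $d$ and $\eps>0$, $d$-\ik\ has a randomized polynomial-time algorithm with expected ratio at least $\frac{e-1}{2e-1}-\eps$, where $\frac{e-1}{2e-1}>0.387$.
\end{corollary}

\begin{proof}
Let $S$ be the chain of Lemma~\ref{lem:loose}. The sets $L_t:=S_t\setminus\tp(S_t)$ form a chain by Observation~\ref{obs}(iii). We have $\Phi(S)\le\Phi_1+\Phi(L)$, where $\Phi_1:=\sum_tf_t(\tp(S_t))$.

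Use the episode graph with the subroutine that returns the empty chain. Take episodes of length one, remember $\tp(S_t)$ after time $t$, guess $F_t=\tp(S_t)\setminus S_{t-1}$, and take the loads from Claim~\ref{cl:grid} with $\rho=0$. This is a path of length at least $\Phi_1$.

Every $i\in L_t$ satisfies $w(i)\le b_t/R$. Consider the pairs $(i,\tau)$ with $w(i)\le b_\tau/R$, each read as the insertion of $i$ at time $\tau$. The profit is a monotone submodular function of the set of pairs. Run the continuous greedy algorithm over the $y\ge0$ with entries at most $1$ and $\sum_i\sum_{\tau\le t}w(i)y_{i\tau}\le b_t$ for all $t$. Then sample each pair independently with probability $(1-\gamma)y_{i\tau}$, where $\gamma:=R^{-1/3}$. The sample has expected profit at least $(1-\gamma)(1-1/e-\eps)\Phi(L)$.

At time $t$, use all sampled pairs with $\tau\le t$ if their total weight is at most $b_t$, and otherwise keep the preceding set. By Chebyshev's inequality they fit with probability $1-O(d\gamma)$, even conditioned on any one pair being sampled. As in \cite{CVZ}, write their $f_t$-value as a sum of marginal values in a fixed order. The marginal value of a pair and the indicator of fitting are both non-increasing in the set of other sampled pairs. By the Harris inequality, we keep a $1-O(d\gamma)$ fraction of the expected profit.

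Return the better of the two chains. With $\alpha=1-1/e$, we have $\max\{\Phi_1,\alpha\Phi(L)\}\ge\frac{\alpha}{1+\alpha}\Phi(S)=\frac{e-1}{2e-1}\Phi(S)$, and all other losses vanish as $\eps\to0$.
\end{proof}

Our results also apply to two sequencing problems. In the \emph{concurrent open shop}, job $i$ needs $w_k(i)$ units of processing on each machine $k\in[d]$. Its operations may run in parallel, and it is complete when all of them are.

\begin{corollary}
For a fixed number of machines, there is a PTAS for maximizing the total profit in a concurrent open shop, where each job earns an explicitly given nonnegative, non-increasing step function of its completion time.
\end{corollary}

\begin{proof}
Let $D_1<\dots<D_T$ be the deadlines at which some profit drops, together with an upper bound on the makespan. Set $b_t:=(D_t,\dots,D_t)$, and let $p_{it}$ be the profit of completing $i$ at $D_t$. In any schedule, the sets of jobs completed by the times $D_t$ form a feasible chain. Conversely, given a feasible chain, process the jobs in order of insertion on every machine. Then $S_t$ is complete by $D_t$. Apply Theorem~\ref{thm:add}.
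\end{proof}

\begin{corollary}
Let $f$ be monotone submodular with $f(\emptyset)=0$, and let the capacity of a knapsack be drawn from an explicitly given finite distribution. Items are packed in a fixed order until one does not fit. For fixed $\eps$, one can compute in polynomial time an order whose expected value is at least $1-1/e-\eps$ times that of the best order.
\end{corollary}

\begin{proof}
Let $b_1<\dots<b_T$ be the possible capacities, and let $\Delta_t$ be the probability of $b_t$. The longest prefixes of an order that fit these capacities form a feasible chain. Conversely, any feasible chain gives an order that is at least as good. Apply Theorem~\ref{thm:sub}.
\end{proof}

\appendix
\section{Background on the cited tools}\label{app}

\noindent\textbf{Submodular maximization.} Let $g$ be a nonnegative monotone submodular function given by a value oracle. For fixed $\eps>0$, there is a deterministic polynomial-time $(1-1/e-\eps)$-approximation for maximizing $g$ over the independent sets of a matroid \cite[Theorem 1.2]{BF}.

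Let $\tilde g(y)$ be the expected value of $g$ on a random set that contains each element $a$ independently with probability $y_a$. Then $\tilde g(\theta y)\ge\theta\tilde g(y)$ for $\theta\in[0,1]$. Let $P$ be a down-closed polytope in the unit cube over which linear functions can be optimized in polynomial time. The continuous greedy algorithm finds, with high probability, a point $y\in P$ such that $\tilde g(y)$ is at least $1-1/e-\eps$ times the largest value of $g$ at an integer point of $P$ \cite{CCPV}.

\medskip
\noindent\textbf{The ellipsoid method.} Consider a system of rational inequalities, each of polynomial encoding length, and a polynomial-time routine that, given a point, either accepts it or returns an inequality of the system that it violates. In polynomial time, the ellipsoid method either finds an accepted point or finds that the returned inequalities have no common solution \cite{GLS}.

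\medskip
\noindent\textbf{Probabilistic inequalities.} Let $W$ be a function of independent random variables, and let $W^{(a)}$ be its value after variable $a$ is redrawn. The Efron--Stein inequality states that $\operatorname{Var}W\le\frac12\sum_a\E(W-W^{(a)})^2$. The Harris inequality states that two non-increasing functions of independent Bernoulli variables are nonnegatively correlated. For both, see \cite{BLM}. Hoeffding's inequality states that the mean of $\kappa$ values drawn without replacement from a finite population in $[0,1]$ exceeds its expectation by more than $\theta$ with probability at most $e^{-2\kappa\theta^2}$ \cite{Ho}.

\end{document}
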